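\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\I}{\mathbb I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\bks}{\setminus}
\newcommand{\inpro}[1]{\langle #1\rangle}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\Ideal}{Ideal}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill$\Box$\par\medskip}

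\begin{document}

\title{Zonotopal algebra by interpolation on flats}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
\noindent{\bf Key words.} Zonotopal algebra, power ideals, duality, polynomial
interpolation, hyperplane arrangements, matroids, internal activity, Hilbert series.

\smallskip
\noindent{\bf AMS subject classification.} 13F20, 13A02, 05B35, 52C35, 52B20, 41A05, 41A63.
\par}

\begin{abstract}
Holtz and Ron attached to a finite multiset of vectors three dual pairs of
polynomial spaces: central, external and internal. We give a short and
elementary proof of their main theorem about each pair, in full. Upper bounds
on the dimensions come from counting the zeros of a polynomial on the flats of a
generic affine hyperplane arrangement. Lower bounds come from a single induction
on products of linear forms. The internal case, so far the hardest, needs in
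addition only a brief counting lemma. No deletion--contraction argument is used,
and no basis has to be constructed in advance. Homogeneous bases and Hilbert
series follow afterwards.
\end{abstract}

\section{Introduction}

\subsection{General}

Let $X\subset\R^n\bks\{0\}$ be a finite multiset of rank $n\ge1$, and let
$\Pi:=\C[t_1,\dots,t_n]$. For $y\in\R^n$ and a finite multiset $Y\subset\R^n$, put
\[
p_y(t):=y\cdot t,\qquad p_Y:=\prod_{y\in Y}p_y .
\]
Write $\cF(X)$ for the set of \emph{facet hyperplanes}, i.e., the
$(n-1)$-dimensional subspaces spanned by vectors of $X$. Each $H\in\cF(X)$ has a
normal $\eta_H\neq0$, and we set $m(H):=\#(X\bks H)$. The ideals
\[
\cI_\eps(X):=\Ideal\{p_{\eta_H}^{\,m(H)+\eps}:H\in\cF(X)\},\qquad \eps=1,0,-1,
\]
are called \emph{external}, \emph{central} and \emph{internal}, respectively.
The three values of the subscript $\eps$ are also written as $+$, no subscript,
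and $-$. The \emph{kernel} of a homogeneous ideal $\cI$ is
\[
\ker\cI:=\{f\in\Pi: q(D)f=0\ \text{ for all } q\in\cI\}.
\]

In each case, Holtz and Ron \cite{HR} define a family of bases $\B_\eps(X)$, a
corresponding set $V_\eps(X,\lam)$ of vertices of a generic hyperplane
arrangement, a polynomial space $\cP_\eps(X)$, and an ideal $\cJ_\eps(X)$
generated by products $p_Y$, with kernel $\cD_\eps(X)$. Their main theorem, which
comes in three versions \cite[Theorems 3.8, 4.10, 5.9]{HR}, says that
\[
\cP_\eps(X)=\ker\cI_\eps(X),\qquad \cP_\eps(X)\oplus\cJ_\eps(X)=\Pi,\qquad
\dim\cP_\eps(X)=\#\B_\eps(X),
\]
that $\cD_\eps(X)$ is dual to $\cP_\eps(X)$ and is the least space of
$V_\eps(X,\lam)$, and that both spaces interpolate uniquely on $V_\eps(X,\lam)$.
The complete statements are Theorems \ref{main}, \ref{main+} and \ref{main-}
below. We prove all three from first principles.

Everything is derived from two assertions. The first is that \emph{a polynomial
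in $\ker\cI_\eps(X)$ that vanishes on $V_\eps(X,\lam)$ is zero}. The reason is
easiest to see in the central case. A line of the arrangement with direction
$\eta_H$ carries $m(H)$ vertices, while the polynomial has degree less than
$m(H)$ along it. So the polynomial vanishes on every line. The same count makes
it vanish on every plane, and so on up to $\R^n$. In the external case each flat
needs one more zero, and $V_+(X,\lam)$ supplies it. In the internal case the last
vertex of each line is not needed, and discarding these vertices leaves exactly
$V_-(X,\lam)$.

The second assertion is that $\cP_\eps(X)+\cJ_\eps(X)=\Pi$. We give each subset
of $X$ a weight, and reduce a multiple of $p_Y$, modulo
$\cP_\eps(X)+\cJ_\eps(X)$, to multiples of heavier products.

\subsection{Historical context}

The central theory predates \cite{HR}. The dimension of $\cD(X)$ is due to Dahmen
and Micchelli \cite{DM}. The space $\cP(X)$ comes from Akopyan and Saakyan
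\cite{AS} and from Dyn and Ron \cite{DR}, and the identity $\cP(X)=\ker\cI(X)$
from de Boor, Dyn and Ron \cite{BDR}. External algebras also appear in the work
of Postnikov, Shapiro and Shapiro \cite{PSS}.

In \cite{HR}, the upper bound on $\dim\ker\cI_\eps(X)$ is obtained in three
different ways. The central bound is an induction whose hardest step is quoted
from \cite{BDR}. The other two rest on the central theorem and on a homogeneous
basis of $\cP(X)$. The external one also needs a Vandermonde argument to find
further powers of linear forms in $\cI_+(X)$, and the internal one needs a
comparison of the activities of neighboring bases.

Later work on the ideals $\cI_\eps(X)$ proceeds by deletion and contraction.
Ardila and Postnikov \cite{AP} and Lenz \cite{L} treat much larger families of
power ideals in this way. Both work with powers of all linear forms, and need a
separate step to pass to the facet normals. For the internal ideal, the argument
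of \cite{AP} relied on a spanning set that turned out not to span, and the
correction \cite{APc} returns to \cite{HR} for this case. So does the recent
paper \cite[Lemma 2.2]{CP}. Crowley and Larson \cite{CL} recover the Hilbert
series, the internal one included, from cohomology vanishing on augmented
wonderful varieties. The present proof uses no exact sequences, no auxiliary
powers of linear forms, and no algebraic geometry beyond the factor theorem. It
covers the ideals $\cJ_\eps(X)$ and the interpolation statements at the same time.

Several ingredients are borrowed. The least map and its use for lower bounds are
due to de Boor and Ron \cite{BR1,BR2}, and the closing chain of inequalities
follows \cite{HR}. Interpolation at the vertices of an arrangement goes back to
Chung and Yao \cite{CY} for vectors in general position and to \cite{DR} in
general. Interpolation on its flats is studied in \cite{BDR2}. The description of
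kernels by degrees along lines is that of \cite[\S2]{AP}, where division by the
equation of a hyperplane also plays a role. Lemma \ref{span} is modeled on the
proof of \cite[Theorem 4.3]{HR}, and Theorems \ref{sum+} and \ref{char-} follow
the arguments of \cite{HR}. The idea of correcting some factors of $p_Y$ in the
internal case comes from \cite[Theorem 5.7]{HR}. The map $\varphi$ that organizes
our version is the one behind Bj\"orner's homology basis for matroid complexes
\cite{Bj}.

What we believe to be new is the use of Lemma \ref{flat} to get all three upper
bounds, and the internal argument of Lemma \ref{count} and Theorem \ref{sum-}.
There the correction is made once for all the vectors outside a basis. This
removes the case analysis of \cite[Theorem 5.7]{HR}, as well as the need to know
a basis of $\cP(X)$ or the codimension of $\cJ_-(X)$ beforehand.

\subsection{Layout of this article}

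Section \ref{s:prelim} fixes notation and proves the tools common to the three
cases. Sections \ref{s:central}, \ref{s:ext} and \ref{s:int} treat the central,
external and internal cases in parallel. In each, the first subsection ends with
the main theorem. The second, on which no main theorem depends, gives a
homogeneous basis. Section \ref{s:end} derives the results on integer points of
unimodular zonotopes. Only there, and in remarks on the Tutte polynomial, do we
quote results without proof.

\section{Preliminary results}\label{s:prelim}

\subsection{Linear algebra}

Repeated vectors count as different elements of $X$. Let $\I(X)$ be the
collection of linearly independent subsets of $X$, and $\B(X)$ the collection of
bases of $\R^n$ contained in $X$. Fix an arbitrary total order $\prec$ on $X$.
The \emph{weight} of $Y\subset X$ is
\[
\wt Y:=\sum_{y\in Y}\#\{x\in X:x\succeq y\}.
\]
A set becomes heavier when an element is added, and also when one of its elements
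is replaced by an earlier one.

Fix an arbitrary ordered basis $B_0$ of $\R^n$, and let $X':=X\cup B_0$ be the
disjoint union. For $I\in\I(X)$, define the basis
\[
\ex(I):=I\cup\bigl\{b\in B_0: b\notin\spa(I\cup\{b'\in B_0:b'\prec b\})\bigr\}.
\]
These are the \emph{external bases}, and they form the set $\B_+(X)$. Since
$\ex(I)\cap X=I$, we have $\#\B_+(X)=\#\I(X)$.

A vector $b$ of $B\in\B(X)$ is \emph{internally active} in $B$ if it is the last
element of $X\bks\spa(B\bks b)$. The bases without internally active vectors are
the \emph{internal bases}, and they form the set $\B_-(X)$.

\subsection{Hyperplane arrangements}

For $x\in X'$ choose $\lam_x\in\R$, and put $p_{x,\lam}:=p_x-\lam_x$ and
$p_{Y,\lam}:=\prod_{y\in Y}p_{y,\lam}$. Throughout, $\lam$ is \emph{generic}: no
$n+1$ of the polynomials $p_{x,\lam}$ have a common zero. (Sections
\ref{s:central} and \ref{s:int} involve only $x\in X$.) An independent set $I$
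determines the \emph{flat}
\[
F_I:=\{t\in\R^n:p_{x,\lam}(t)=0\ \text{ for all }x\in I\},
\]
a translate of $I^\perp$. For a basis $B$ the flat is a single \emph{vertex}
$v_B$, and genericity gives
\begin{equation}\label{generic}
p_{x,\lam}(v_B)=0\iff x\in B .
\end{equation}
Thus the set $V_\eps(X,\lam):=\{v_B:B\in\B_\eps(X)\}$ has $\#\B_\eps(X)$ points.

Let $f$ be a polynomial on $\R^n$, or on a flat parallel to $\eta\ne0$. We write
$\deg_\eta f$ for the degree in $s$ of $f(t+s\eta)$, with $t$ variable, and
$\deg_\eta0:=-\infty$. This degree is additive on products and does not increase
under restriction. For a multiset $Y$ of nonzero vectors,
\[
\deg_\eta p_Y=m_Y(\eta):=\#\{y\in Y:y\cdot\eta\neq0\}.
\]
In this notation $m(H)=m_X(\eta_H)$. Since $p_\eta(D)$ is the derivative in the
direction $\eta$,
\begin{equation}\label{kerI}
\ker\cI_\eps(X)=\{p\in\Pi:\deg_{\eta_H}p<m(H)+\eps\ \text{ for all }H\in\cF(X)\}.
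\end{equation}

\begin{lemma}\label{flat}
Let $I\in\I(X)$ and $W:=X\bks\spa I$. Suppose that $p\in\Pi$ vanishes on
$F_{I\cup x}$ for every $x\in W$.
\begin{itemize}
\item[(a)] If $p\in\ker\cI(X)$ and $\#I<n$, then $p$ vanishes on $F_I$.
\item[(b)] If $p\in\ker\cI_+(X)$, then $p$ is a constant multiple of $p_{W,\lam}$ on $F_I$.
\end{itemize}
\end{lemma}

\begin{proof}
For $x\in W$, the zero set of $p_{x,\lam}$ in $F_I$ is the hyperplane
$F_{I\cup x}$ of $F_I$. These hyperplanes are distinct. Indeed, if
$F_{I\cup x}=F_{I\cup y}$ with $y\neq x$, then $y\in\spa(I\cup x)$, and any basis
containing $I\cup x$ violates (\ref{generic}). Hence, as polynomials on $F_I$,
\[
p=q\,p_{W,\lam}\quad\text{for some polynomial } q .
\]
Extend $I$ to $B\in\B(X)$. For $b\in B\bks I$, let $H:=\spa(B\bks b)$. Then
$\eta_H$ is parallel to $F_I$, and $X\bks H\subset W$, so $p_{W,\lam}$ has degree
$m(H)$ in the direction $\eta_H$ on $F_I$. By (\ref{kerI}), $\deg_{\eta_H}q<0$ in
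case (a), whence $q=0$. In case (b), $\deg_{\eta_H}q\le0$. The $n-\#I$ normals so
obtained are, up to scaling, members of the basis dual to $B$. They therefore
span $I^\perp$, and $q$ is constant.
\end{proof}

\subsection{The least map and polynomial interpolation}

We use the pairing $\inpro{p,f}:=(p(D)f)(0)$, which is symmetric on $\Pi$. Let
$f_\downarrow$ be the lowest nonzero homogeneous term of a power series $f$, and
$q_\uparrow$ the highest one of a polynomial $q$, with
$0_\downarrow=0_\uparrow=0$. For a finite set $\sigma\subset\R^n$, define
\[
\Exp(\sigma):=\spa\{e^{\alpha\cdot t}:\alpha\in\sigma\},\qquad
\Pi(\sigma):=\spa\{f_\downarrow:f\in\Exp(\sigma)\}.
\]
The latter is the \emph{least space} of $\sigma$. We call $\sigma$
\emph{correct} for $P\subset\Pi$ if restriction to $\sigma$ is a bijection
$P\to\C^\sigma$. The next lemma is from \cite{BR1}; we include its proof.

\begin{lemma}\label{least}
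\begin{itemize}
\item[(a)] $\dim\Pi(\sigma)=\#\sigma$.
\item[(b)] If $q\in\Pi$ vanishes on $\sigma$, then $q_\uparrow(D)$ annihilates $\Pi(\sigma)$.
\item[(c)] Let $P\subset\Pi$ be a homogeneous space of dimension $\#\sigma$ with
no nonzero element orthogonal to $\Pi(\sigma)$. Then $\sigma$ is correct for $P$.
In particular, $\sigma$ is correct for $\Pi(\sigma)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $E_j$ consist of the $f\in\Exp(\sigma)$ with no terms of degree below
$j$. Taking the term of degree $j$ identifies $E_j/E_{j+1}$ with the degree $j$
part of $\Pi(\sigma)$. Now sum over $j$, and use the linear independence of the
exponentials.

(b) For $f\in\Exp(\sigma)$ we have $q(D)f=0$. The term of degree
$\deg f_\downarrow-\deg q$ in $q(D)f$ is $q_\uparrow(D)f_\downarrow$.

(c) If $q\in P$ vanishes on $\sigma$, then $q_\uparrow\in P$ is orthogonal to
$\Pi(\sigma)$ by (b), so $q=0$. The space $P=\Pi(\sigma)$ qualifies because it is
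closed under conjugation and $\inpro{q,\bar q}>0$ for $q\ne0$.
\end{proof}

\subsection{Polynomial ideals and their kernels}

The following criterion reduces each main theorem to three verifications.

\begin{proposition}\label{crit}
Let $\B'$ be a family of bases contained in $X'$, and $V:=\{v_B:B\in\B'\}$. Let
$\cJ$ be an ideal generated by products $p_Y$, $Y\subset X'$, where each $Y$
meets every member of $\B'$. Put $\cD:=\ker\cJ$. Suppose that a homogeneous ideal
$\cI$ and a space $\cP\subset\Pi$ satisfy
\begin{itemize}
\item[(A)] $\cP\subset\ker\cI$;
\item[(B)] $\cP+\cJ=\Pi$;
\item[(C)] the only element of $\ker\cI$ that vanishes on $V$ is $0$.
\end{itemize}
Then $\dim\cP=\dim\cD=\#\B'$, the map $p\mapsto\inpro{p,\cdot}$ is a bijection
from $\cD$ to the dual space $\cP'$, $\cD=\Pi(V)$, the set $V$ is correct for
$\cD$ and for $\cP$, $\cP=\ker\cI$, and $\cP\oplus\cJ=\Pi$.
\end{proposition}

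\begin{proof}
Each generator $p_Y$ of $\cJ$ equals $(p_{Y,\lam})_\uparrow$, and $p_{Y,\lam}$
vanishes on $V$. So $\Pi(V)\subset\cD$ by Lemma \ref{least}(b). Since $\cD$ is
orthogonal to $\cJ$, (B) shows that the map $\cD\to\cP'$ is injective. Together
with (A) and (C), this gives
\[
\#\B'=\dim\Pi(V)\le\dim\cD\le\dim\cP\le\dim\ker\cI\le\#V=\#\B'.
\]
Equality holds throughout. Hence $\cD=\Pi(V)$, $\cP=\ker\cI$, and the injections
$\cD\to\cP'$ and $\cP\to\C^V$ are bijections. Lemma \ref{least}(c) shows that $V$
is correct for $\cD$. An element of $\cP\cap\cJ$ is orthogonal to $\cD$, so every
functional on $\cP$ annihilates it, and it is zero.
\end{proof}

Condition (B) will always be checked by means of the next lemma.

\begin{lemma}\label{span}
Let $\cJ\subset\Pi$ be an ideal and $\cP\subset\Pi$ a subspace. Suppose that, for
every $Y\subset X$ with $p_Y\notin\cJ$,
\begin{itemize}
\item[(i)] there is a basis $B$ of $\R^n$ such that each $b\in B$ lies in
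$X\bks Y$ or satisfies $p_bp_Y\in\cJ$;
\item[(ii)] $p_Y\in\cP+\spa\{p_{Y'}:Y'\subset X,\ \wt Y'>\wt Y\}$.
\end{itemize}
Then $\cP+\cJ=\Pi$.
\end{lemma}

\begin{proof}
We show that $p_Y\Pi\subset\cP+\cJ$ for all $Y\subset X$, by downward induction
on $\wt Y$. The case $Y=\emptyset$ is the claim. We may assume $p_Y\notin\cJ$.
With $B$ from (i), write a given $f\in\Pi$ as $f(0)+\sum_{b\in B}p_bf_b$. Then
\[
p_Yf=f(0)\,p_Y+\sum_{b\in B}p_bp_Yf_b .
\]
The first term lies in $\cP+\cJ$ by (ii) and the induction hypothesis. Each other
term lies in $\cJ$, or is a multiple of $p_{Y\cup b}$ with $Y\cup b\subset X$
heavier than $Y$.
\end{proof}

\section{Central zonotopal algebra}\label{s:central}

\subsection{Main results}

Call $Y\subset X$ \emph{long} if it meets every $B\in\B(X)$, and \emph{short}
otherwise. The central objects are
\[
\cP(X):=\spa\{p_Y:Y\text{ short}\},\qquad
\cJ(X):=\Ideal\{p_Y:Y\text{ long}\},\qquad \cD(X):=\ker\cJ(X).
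\]
A short set misses a basis, and a basis has a vector that is not orthogonal to a
given $\eta\neq0$. Therefore
\begin{equation}\label{short}
\deg_\eta p<m_X(\eta)\qquad\text{for all }p\in\cP(X),\ \eta\neq0 .
\end{equation}

\begin{theorem}\label{sum}
$\cP(X)+\cJ(X)=\Pi$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{span}. If $p_Y\notin\cJ(X)$, then $Y$ is short, so $X\bks Y$
contains a basis and $p_Y\in\cP(X)$.
\end{proof}

\begin{theorem}\label{uniq}
If $p\in\ker\cI(X)$ vanishes on $V(X,\lam)$, then $p=0$.
\end{theorem}

\begin{proof}
By downward induction on $\#I$, $p$ vanishes on $F_I$ for every $I\in\I(X)$. The
case $\#I=n$ is the hypothesis, and the step is Lemma \ref{flat}(a). Finally,
$F_\emptyset=\R^n$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.8]{HR}}]\label{main}\hfill
\begin{itemize}\itemsep0pt
\item[(1)] $\dim\cP(X)=\dim\cD(X)=\#\B(X)$.
\item[(2)] $p\mapsto\inpro{p,\cdot}$ maps $\cD(X)$ bijectively onto $\cP(X)'$.
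\item[(3)] $\cD(X)=\Pi(V(X,\lam))=\ker\cJ(X)$.
\item[(4)] $V(X,\lam)$ is correct for both $\cD(X)$ and $\cP(X)$.
\item[(5)] $\cP(X)=\ker\cI(X)$.
\item[(6)] $\cP(X)\oplus\cJ(X)=\Pi$.
\end{itemize}
\end{theorem}

\begin{proof}
Use Proposition \ref{crit} with $\B'=\B(X)$. Its three hypotheses are given by
(\ref{short}), Theorem \ref{sum} and Theorem \ref{uniq}.
\end{proof}

\subsection{Homogeneous basis and Hilbert series for $\cP(X)$}

For $I\in\I(X)$, set
\[
X(I):=\{x\in X:x\notin\spa\{b\in I:b\preceq x\}\}.
\]
This set is disjoint from $I$. The \emph{greedy basis} of $U\subset X$ is the set
$I$ of those elements of $U$ that are not in the span of earlier elements of $U$.
It is independent, and each $x\in U$ lies in $\spa\{b\in I:b\preceq x\}$.

\begin{lemma}\label{greedy}
Let $Y\subset X$, and let $I$ be the greedy basis of $X\bks Y$. Then $Y=X(I)$, or
$p_Y$ is a linear combination of products $p_{Y'}$ with $Y'\subset X$ heavier
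than $Y$.
\end{lemma}

\begin{proof}
The property just noted says that $X(I)\subset Y$. If there is $y\in Y\bks X(I)$,
then $y$ is a combination of vectors $b\in I$ with $b\prec y$. So $p_Y$ is a
combination of the corresponding products $p_{(Y\bks y)\cup b}$.
\end{proof}

\begin{theorem}[\cite{DR}]\label{basis}
The polynomials $p_{X(B)}$, $B\in\B(X)$, form a basis of $\cP(X)$.
\end{theorem}

\begin{proof}
Let $Q\subset\cP(X)$ be their span. If $Y$ is short, the greedy basis of
$X\bks Y$ is in $\B(X)$. By Lemma \ref{greedy}, the proof of Theorem \ref{sum}
thus applies to $Q$, and $Q+\cJ(X)=\Pi$. Parts (6) and (1) of Theorem \ref{main}
show that $Q=\cP(X)$ and that the spanning set is a basis.
\end{proof}

The Hilbert series of $\cP(X)$ is therefore $\sum_{B\in\B(X)}q^{\#X(B)}$. The
elements of $X$ outside $B\cup X(B)$ are the externally active ones. By the
activities expansion of the Tutte polynomial $T_X$ \cite{Cr}, the series equals
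$q^{\#X-n}T_X(1,1/q)$.

\section{External algebra}\label{s:ext}

\subsection{Main results}

The external objects are
\begin{gather*}
\cP_+(X):=\spa\{p_Y:Y\subset X\},\qquad \cD_+(X):=\ker\cJ_+(X),\\
\cJ_+(X):=\Ideal\{p_Y:Y\subset X'\text{ meets every }B\in\B_+(X)\}.
\end{gather*}

\begin{theorem}\label{sum+}
$\cP_+(X)+\cJ_+(X)=\Pi$.
\end{theorem}

\begin{proof}
Condition (ii) of Lemma \ref{span} is trivial. For (i), let $I$ be a maximal
independent subset of $X\bks Y$, and take $B:=\ex(I)$. Consider
$b\in B\cap B_0$. If an external basis $\ex(I')$ misses $Y$, then
$I'\subset\spa I$, and so $b\in\ex(I')$ by the definition of $\ex$. Thus
$Y\cup b$ meets every external basis, and $p_bp_Y\in\cJ_+(X)$.
\end{proof}

\begin{theorem}\label{uniq+}
If $p\in\ker\cI_+(X)$ vanishes on $V_+(X,\lam)$, then $p=0$.
\end{theorem}

\begin{proof}
Again we show by downward induction on $\#I$ that $p$ vanishes on $F_I$ for all
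$I\in\I(X)$. By Lemma \ref{flat}(b), $p=c\,p_{W,\lam}$ on $F_I$, where
$W=X\bks\spa I$. At the point $v_{\ex(I)}\in F_I$ the polynomial $p$ vanishes,
while $p_{W,\lam}$ does not, by (\ref{generic}). Hence $c=0$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.10]{HR}}]\label{main+}\hfill
\begin{itemize}\itemsep0pt
\item[(1)] $\dim\cP_+(X)=\dim\cD_+(X)=\#\I(X)$.
\item[(2)] $p\mapsto\inpro{p,\cdot}$ maps $\cD_+(X)$ bijectively onto $\cP_+(X)'$.
\item[(3)] $\cD_+(X)=\Pi(V_+(X,\lam))=\ker\cJ_+(X)$.
\item[(4)] $V_+(X,\lam)$ is correct for both $\cD_+(X)$ and $\cP_+(X)$.
\item[(5)] $\cP_+(X)=\ker\cI_+(X)$.
\item[(6)] $\cP_+(X)\oplus\cJ_+(X)=\Pi$.
\end{itemize}
\end{theorem}

\begin{proof}
Use Proposition \ref{crit} with $\B'=\B_+(X)$. Hypothesis (A) holds because
$\deg_\eta p_Y\le m_X(\eta)$ for $Y\subset X$. The other two are Theorems
\ref{sum+} and \ref{uniq+}.
\end{proof}

\subsection{Homogeneous basis and Hilbert series for $\cP_+(X)$}

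\begin{theorem}[\cite{HR}]
The polynomials $p_{X(I)}$, $I\in\I(X)$, form a basis of $\cP_+(X)$. Its Hilbert
series is $\sum_{I\in\I(X)}q^{\#X(I)}$.
\end{theorem}

\begin{proof}
By Lemma \ref{greedy} and downward induction on weight, they span $\cP_+(X)$.
Their number is $\dim\cP_+(X)$.
\end{proof}

\section{Internal algebra}\label{s:int}

\subsection{Main results}

The internal objects are
\begin{gather*}
\cP_-(X):=\bigcap_{x\in X}\cP(X\bks x),\qquad \cD_-(X):=\ker\cJ_-(X),\\
\cJ_-(X):=\Ideal\{p_Y:Y\subset X\text{ meets every }B\in\B_-(X)\}.
\end{gather*}
If $X\bks x$ has rank less than $n$, it has no short subsets, and
$\cP(X\bks x)=\{0\}$.

\begin{theorem}\label{char-}
$\cP_-(X)=\ker\cI_-(X)$.
\end{theorem}

\begin{proof}
Let $p\in\cP_-(X)$ and $H\in\cF(X)$. Choose $x\in X\bks H$. Then (\ref{short}),
applied to $X\bks x$, gives $\deg_{\eta_H}p<m(H)-1$. So $p\in\ker\cI_-(X)$.

Conversely, fix $x\in X$. If $X\bks x$ has rank $n$, then every
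$H\in\cF(X\bks x)$ lies in $\cF(X)$ and has $m_{X\bks x}(\eta_H)\ge m(H)-1$.
Hence $\ker\cI_-(X)\subset\ker\cI(X\bks x)=\cP(X\bks x)$, by Theorem \ref{main}.
Otherwise $H:=\spa(X\bks x)$ is a facet hyperplane with $m(H)=1$, and
$\ker\cI_-(X)=\{0\}$.
\end{proof}

Fix an internal basis $B$, and write each $x\in X$ as $x=\sum_{b\in B}x_b\,b$.
For $b\in B$, let
\[
\varphi(b):=\text{the last }x\in X\text{ with }x_b\neq0 .
\]
This is the last element of $X\bks\spa(B\bks b)$. As $B$ is internal,
$\varphi(b)\succ b$ and $\varphi(b)\notin B$. Consequently the \emph{blocks}
\[
C_x:=\{x\}\cup\{b\in B:\varphi(b)=x\},\qquad x\in X\bks B,
\]
partition $X$, and $x$ is the last element of $C_x$. For $x\in X\bks B$, define
\begin{equation}\label{tilde}
\tilde x:=x-\sum_{b:\ \varphi(b)=x}x_b\,b\ =\sum_{b:\ \varphi(b)\succ x}x_b\,b .
\end{equation}
The two expressions agree because $x_b\ne0$ implies $\varphi(b)\succeq x$. The
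first is a combination of the elements of $C_x$ in which \emph{every coefficient
is nonzero}. The vector $\tilde x$ itself may be zero.

\begin{lemma}\label{count}
For every $\eta\neq0$, at most $m_X(\eta)-2$ of the vectors $\tilde x$,
$x\in X\bks B$, satisfy $\tilde x\cdot\eta\neq0$. Consequently,
\[
\tilde p_{Y}:=\prod_{y\in Y}p_{\tilde y}\ \in\ \cP_-(X)\qquad\text{for every }Y\subset X\bks B .
\]
\end{lemma}

\begin{proof}
Among the $b\in B$ with $b\cdot\eta\neq0$, choose one for which $w:=\varphi(b)$
is last. The second expression in (\ref{tilde}) shows that
$\tilde w\cdot\eta=0$. The first then gives a linear relation, with nonzero
coefficients, among the numbers $y\cdot\eta$, $y\in C_w$. One of these numbers,
$b\cdot\eta$, is nonzero, so at least two are. Thus at most $m_X(\eta)-2$
elements $y$ of the other blocks have $y\cdot\eta\ne0$. Each $x$ with
$\tilde x\cdot\eta\neq0$ differs from $w$, and has such an element in its own
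block $C_x$. This proves the count. It follows that
$\deg_\eta\tilde p_Y\le m_X(\eta)-2$, and we conclude by (\ref{kerI}) and
Theorem \ref{char-}.
\end{proof}

\begin{theorem}\label{sum-}
$\cP_-(X)+\cJ_-(X)=\Pi$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{span}. If $p_Y\notin\cJ_-(X)$, then $Y$ misses an internal basis
$B$, which gives (i). Form $\tilde p_Y$ with respect to $B$, and multiply it out
using the first expression in (\ref{tilde}). Each term selects one element from
each of the disjoint blocks $C_y$, $y\in Y$, so it is a scalar multiple of some
$p_{Y'}$ with $Y'\subset X$. One term is $p_Y$. In all the others, some elements
of $Y$ have been replaced by earlier ones. Hence
\begin{equation}\label{straight}
p_Y-\tilde p_Y\in\spa\{p_{Y'}:Y'\subset X,\ \wt Y'>\wt Y\},
\end{equation}
and Lemma \ref{count} gives (ii).
\end{proof}

\begin{theorem}\label{uniq-}
If $p\in\ker\cI_-(X)$ vanishes on $V_-(X,\lam)$, then $p=0$.
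\end{theorem}

\begin{proof}
Since $\ker\cI_-(X)\subset\ker\cI(X)$, by Theorem \ref{uniq} it suffices to show
that $p(v_B)=0$ for all $B\in\B(X)$. We use downward induction on $\wt B$. For
internal $B$ this is the hypothesis. Otherwise, let $b$ be internally active in
$B$, and put $H:=\spa(B\bks b)$. The line $F_{B\bks b}$ has direction $\eta_H$
and contains the $m(H)$ distinct vertices $v_{(B\bks b)\cup x}$, $x\in X\bks H$.
For $x\neq b$ we have $x\prec b$, so the basis $(B\bks b)\cup x$ is heavier than
$B$. Thus $p$ has $m(H)-1$ zeros on this line, where its degree is less than
$m(H)-1$. It vanishes on the whole line, and in particular at $v_B$.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.9]{HR}}]\label{main-}\hfill
\begin{itemize}\itemsep0pt
\item[(1)] $\dim\cP_-(X)=\dim\cD_-(X)=\#\B_-(X)$.
\item[(2)] $p\mapsto\inpro{p,\cdot}$ maps $\cD_-(X)$ bijectively onto $\cP_-(X)'$.
\item[(3)] $\cD_-(X)=\Pi(V_-(X,\lam))=\ker\cJ_-(X)$.
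\item[(4)] $V_-(X,\lam)$ is correct for both $\cD_-(X)$ and $\cP_-(X)$.
\item[(5)] $\cP_-(X)=\ker\cI_-(X)$.
\item[(6)] $\cP_-(X)\oplus\cJ_-(X)=\Pi$.
\end{itemize}
\end{theorem}

\begin{proof}
Use Proposition \ref{crit} with $\B'=\B_-(X)$. Its three hypotheses are given by
Theorems \ref{char-}, \ref{sum-} and \ref{uniq-}.
\end{proof}

\subsection{Homogeneous basis and Hilbert series for $\cP_-(X)$}

For $B\in\B_-(X)$, let $Q_B:=\tilde p_{X(B)}$, formed with respect to $B$.

\begin{theorem}\label{basis-}
The polynomials $Q_B$, $B\in\B_-(X)$, form a basis of $\cP_-(X)$. Its Hilbert
series is $\sum_{B\in\B_-(X)}q^{\#X(B)}=q^{\#X-n}T_X(0,1/q)$.
\end{theorem}

\begin{proof}
Suppose that $Y$ misses an internal basis $B'$. We claim that the greedy basis
$B$ of $X\bks Y$ is internal too. If not, let $b$ be internally active in $B$,
and put $H:=\spa(B\bks b)$. Elements of $X\bks Y$ after $b$ lie in $H$ because
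$b$ is active. Those before $b$ lie in $H$ because $B$ is greedy. So $b$ is the
only element of $X\bks Y$ outside $H$. Then $b\in B'$ and $\spa(B'\bks b)=H$, so
$b$ is active in $B'$, a contradiction.

By Lemma \ref{greedy} and (\ref{straight}), the span $Q\subset\cP_-(X)$ of the
$Q_B$ therefore satisfies the hypotheses of Lemma \ref{span} with
$\cJ=\cJ_-(X)$. Parts (6) and (1) of Theorem \ref{main-} finish the proof, as for
Theorem \ref{basis}. The last formula is again the activities expansion.
\end{proof}

Other bases of $\cP_-(X)$ are given in \cite[Corollary 5.11]{HR} and, according
to \cite{CL}, in Gillespie's thesis \cite[\S4.5]{G}. We have not compared ours
with the latter, and claim no novelty for the basis itself.

\begin{example}\rm
Take $X=(e_1,\ e_1-e_4,\ e_2,\ e_2-e_4,\ e_3,\ e_3-e_4)$ in $\R^4$, in this
order. This is the example of \cite{APc} in which $\cP_-(X)=\spa\{1,t_4\}$ is not
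spanned by products $p_Y$, $Y\subset X$. The basis $B=\{e_1,e_2,e_2-e_4,e_3\}$ is
internal, with $\varphi(e_1)=e_1-e_4$ and $\varphi(b)=e_3-e_4$ for the other
three vectors. Here $X(B)$ consists of $x=e_1-e_4$, and $\tilde x=x-e_1=-e_4$. So
$Q_B=-t_4$.
\end{example}

\section{Concluding remarks}\label{s:end}

The results of \cite{HR} on integer points follow from the main theorems by the
argument given there, which we recall for completeness. Let $X$ be
\emph{unimodular}, i.e., $X\subset\Z^n$ and $\det B=\pm1$ for all $B\in\B(X)$.
Let $Z(X):=\{\sum_{x\in X}s_xx:0\le s_x\le1\}$ be its zonotope. Denote by
$\cZ_+(X)$ and $\cZ_-(X)$ the sets of integer points in $Z(X)$ and in its
interior. Fix $u\in\R^n$ outside all the sets $\Z^n+H$, $H\in\cF(X)$, and put
$\cZ(X):=\Z^n\cap(u-Z(X))$. As in \cite{HR}, we quote the classical counts.

\begin{result}\label{counts}
For unimodular $X$, $\vol Z(X)=\#\B(X)$ and $\#\cZ_\eps(X)=\#\B_\eps(X)$ for
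$\eps=1,0,-1$.
\end{result}

The volume and the case $\eps=0$ come from the tiling of $Z(X)$ by
parallelepipeds \cite{Sh}. The case $\eps=1$ comes from the Ehrhart polynomial
$\sum_{I\in\I(X)}k^{\#I}$ of $Z(X)$ \cite{St}. The case $\eps=-1$ then follows
from Ehrhart--Macdonald reciprocity \cite{BeR} and the identity
$\sum_{I\in\I(X)}(-1)^{n-\#I}=T_X(0,1)=\#\B_-(X)$ \cite{Cr}.

\begin{theorem}[{\cite[Proposition 1.1, Theorems 3.9, 4.11, 5.10]{HR}}]
Let $X$ be unimodular. Then
\[
\Pi(\cZ_\eps(X))=\cP_\eps(X)=\ker\cI_\eps(X),
\]
and $\cZ_\eps(X)$ is correct for both $\cP_\eps(X)$ and $\cD_\eps(X)$. For
$\eps=1,0,-1$, the dimension of $\ker\cI_\eps(X)$ is the number of integer
points, the volume, and the number of interior integer points of $Z(X)$,
respectively.
\end{theorem}

\begin{proof}
Given $H\in\cF(X)$, choose a basis $A\subset X$ of $H$, and scale $\eta:=\eta_H$
so that $\eta\cdot x=\det(A,x)$. Then $\eta\cdot x=\pm1$ for $x\in X\bks H$. So
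$p_\eta$ maps $\Z^n$ onto $\Z$, and maps $Z(X)$ onto an interval of length $m(H)$
with integer endpoints. Also $p_\eta(u)\notin\Z$. Hence $p_\eta$ takes at most
$m(H)+\eps$ values on $\cZ_\eps(X)$, and some product of $m(H)+\eps$ factors
$p_\eta-c$ vanishes there. By Lemma \ref{least}(b),
$\Pi(\cZ_\eps(X))\subset\ker\cI_\eps(X)$. The dimensions agree by Result
\ref{counts} and the main theorems. Correctness follows from Lemma \ref{least}(c)
and the duality between $\cP_\eps(X)$ and $\cD_\eps(X)$.
\end{proof}

We close with two by-products of the proofs. First, the spanning polynomials of
$\cP_\eps(X)$ found above satisfy $\deg_\eta p<m_X(\eta)+\eps$ for \emph{every}
real $\eta\neq0$. Thus $\ker\cI_\eps(X)$ does not change when all the powers
$p_\eta^{m_X(\eta)+\eps}$ are added to the generators. This is known
\cite{APc,L}; here it is a consequence of the main theorems and is not needed to
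prove them.

Second, the proof of Theorem \ref{uniq+} uses only that $v_{\ex(I)}$ lies on
$F_I$ and on no $F_{I\cup x}$, $x\in X\bks\spa I$. Any choice of one such point
for each $I\in\I(X)$ therefore gives a set that is correct for $\cP_+(X)$.

\end{document}
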